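\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}

\title{Why do the MC-sprouts of a formal operad keep growing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

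\begin{document}

\maketitle

\begin{abstract}
Let $\cO$ be a dg (possibly colored) operad over $\bbQ$ which becomes formal over
a larger field. Dolgushev and Schneider proved that, given a suitable resolution of the
cohomology of $\cO$, a rational formality quasi-isomorphism can be built by solving one
finite dimensional linear system after another. We give a short self-contained proof of
their theorem. The obstruction met at each step is removed by a single formula, which
involves the Euler derivation of the resolution and one unipotent automorphism.
\end{abstract}

\section{Introduction}

A differential graded (dg) operad is called \emph{formal} when a chain of
quasi-isomorphisms of dg operads, pointing in either direction, joins it to its
cohomology. Proofs of formality often use analysis, as in the case of the little discs
\cite{Kontsevich}, \cite{Tamarkin}. One may therefore know that an operad $\cO$ defined
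over $\bbQ$ is formal over an extension $\bbK$ without having any rational formality map
at hand.

V.~Dolgushev and G.~Schneider \cite{DS} showed how to produce such a map. They fix a
resolution $\rho : R \to \cH$ of $\cH = H^\bullet(\cO)$ and approximate a
quasi-isomorphism $R \to \cO$ by what they call MC-sprouts. Their main result
\cite[Theorem 2.14]{DS} says that an $n$-th sprout can be continued to an $(n+1)$-th one,
provided that its last term may be changed.

The proof in \cite{DS} first finds an entire formality quasi-isomorphism over $\bbK$ which
matches the sprout up to its last term. The matching is done term by term. For each term,
a closed derivation of $R$ is constructed by an infinite recursion and exponentiated, and
then a gauge transformation is applied. The starting point is supplied by a homotopy
lifting property, deduced from a Goldman--Millson type theorem \cite{DR-GM}.

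In this paper we compute the required change of the last term directly. An $n$-th sprout
is a map $R_n \to \cO$ defined on a suboperad of $R$. Formality lets us replace it by a
map $f : R_n \to \cH$ with the same effect on cohomology, and $f = \rho \circ g$ for a
unipotent automorphism $g$ of $R_n$. If $E$ is the Euler derivation of $R$, then the
correction to be subtracted from the last term is
\begin{equation}\label{theta}
\theta = \frac{1}{n-1}\, f \circ E \circ g^{-1}.
\end{equation}
The proof needs no gauge action, exponentials, homotopy transfer or infinite recursion.
Its only homotopical input is an elementary lifting property, which we prove.

The ingredients have a history. The theorem, its linear system and the weight grading of
$R$ are taken from \cite{DS}, whose construction goes back to V.~Drinfeld
\cite[Proposition 5.8]{Drinfeld}. Truncated resolutions, their unipotent automorphisms and
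obstructions taken modulo derivations come from the work of S.~Halperin and J.~Stasheff
\cite{HS} on commutative algebras, which is the closest precedent for our argument.
Differentiating along a grading in order to control obstructions to formality is an idea
of D.~Kaledin \cite{Kaledin}. It was developed in \cite{Lunts}, \cite{Manetti}, \cite{MR},
and by C.~Emprin \cite{E1}, \cite{E2}, \cite{E3}, whose theory covers colored operads and
works with transferred structures and the gauge action. Conjugates of an Euler derivation
also occur in the splitting theory of supermanifolds \cite{CN}. Descent of formality for
operads was established in \cite[Theorem 6.2.1]{GNPR}. None of these results is used
below. Our contribution is the direct proof through \eqref{theta}.

Section \ref{sec:prelim} sets up the notation. In Section \ref{sec:main}, we state the
theorem and reduce it to Lemma \ref{lem:key}. That lemma is proved in Section
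\ref{sec:key}, and the lifting property is proved in Appendix \ref{app:lift}.

\subsection{Preliminaries}\label{sec:prelim}

All fields have characteristic zero, and all operads may be colored. Maps are understood
to be maps of collections, so they are equivariant for permutations of inputs. By
averaging over finite groups, every surjection of graded collections has a section. We
write $\cZ(\cA)$ for the cocycles of $\cA$ and $[a]$ for the class of a cocycle $a$. A
\emph{dg map} is a morphism of dg operads.

Let $P$ be a dg pseudo-cooperad, that is, a dg cooperad without counit, and let $\cO$ be a
dg operad. The space $\Conv(P,\cO)$ of maps $P \to \cO$ carries the convolution product:
$\al \bullet \beta$ decomposes an element of $P$ along trees with two vertices, applies
$\al$ and $\beta$, and composes in $\cO$. The graded commutator of this product is denoted
by $[~,~]$. For $\al$ of degree $1$, put
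\[
\Curv(\al) = \pa_\cO \circ \al + \al \circ \pa_P + \al \bullet \al .
\]
If $\Curv(\al) = 0$, then $\al$ is a \emph{Maurer--Cartan (MC) element}.

The cobar construction $R = \Cobar(P^{\diamondsuit})$ is the free operad on the suspension
$\bs P$, with the differential determined by
$\pa \circ \bs = - \bs \circ \pa_P - \bs \bullet \bs$. Here $\bs : P \to R$ is the
inclusion, of degree $1$; see \cite[Section 6.5]{LV}. Degree $1$ elements
$\al \in \Conv(P,\cO)$ correspond bijectively to morphisms of graded operads
$F_\al : R \to \cO$ by the rule $F_\al \circ \bs = \al$. The definitions give
\begin{equation}\label{curv}
\Curv(\al) = (\pa_\cO \circ F_\al - F_\al \circ \pa) \circ \bs .
\end{equation}

\section{Extending approximate formality quasi-isomorphisms}\label{sec:main}

Let $\cO$ be a dg operad over $\bbQ$, let $\cH = H^\bullet(\cO)$, and let
\[
\rho : R = \Cobar(P^{\diamondsuit}) \longrightarrow \cH
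\]
be a quasi-isomorphism of dg operads. The hypotheses of \cite{DS} are the following.
\begin{itemize}
\item[\textbf{C1}] There is an extra grading $P = \bigoplus_{k \ge 1} \cG^k P$. The
differential $\pa_P$ lowers it by one, and the comultiplications preserve it.
\item[\textbf{C2}] Each $\cG^k P$ has finite dimension. So does each component of $\cO$ of
fixed degree, arity and colors.
\item[\textbf{C3}] The map $\rho$ kills $\bs\,\cG^k P$ for $k \ge 2$, and
$\rho(\bs\,\cG^1 P)$ generates $\cH$.
\end{itemize}

Put $V_k = \bs\,\cG^k P$ and give these generators the \emph{weight} $k-1$. Extending the
weight additively to operadic monomials, we get $R = \bigoplus_{q \ge 0} R^{(q)}$. Let
$R_n \subset R$ be the free suboperad on $V_1 \oplus \dots \oplus V_n$. We need two facts
about the weight. Both persist under extension of scalars.
\begin{itemize}
\item[\textbf{W1}] We have $R^{(q)} \subset R_n$ for $q < n$. By \textbf{C1}, $\pa$ lowers
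the weight by exactly one. Hence $\pa R^{(0)} = 0$ and $\pa V_k \subset R_{k-1}$, and
$R_n$ is a dg suboperad.
\item[\textbf{W2}] By \textbf{C3}, $\rho$ kills all positive weights and maps $R^{(0)}$
onto $\cH$. So $\ker\rho$ is graded by weight, and it is acyclic because $\rho$ is a
surjective quasi-isomorphism. Hence there is a map $h : \cZ(\ker\rho) \to \ker\rho$ which
raises the weight by one and satisfies $\pa \circ h = \id$.
\end{itemize}

\subsection{MC-sprouts as maps out of $R_n$}

For $\al \in \Conv(P,\cO)$, let $\al_k$ be the element which equals $\al$ on $\cG^k P$ and
vanishes on the other summands.

\begin{defi}[\cite{DS}]
An \emph{$n$-th MC-sprout} is a degree $1$ element $\al = \al_1 + \dots + \al_n$ whose
curvature vanishes on $\cG^k P$ for all $k \le n$. We call it \emph{normalized} if
$[\al(X)] = \rho(\bs X)$ for all $X \in \cG^1 P$.
\end{defi}

By \eqref{curv}, an $n$-th MC-sprout is the same thing as a dg map $F : R_n \to \cO$. It
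is normalized exactly when $[F(v)] = \rho(v)$ for $v \in V_1$, and in that case
\begin{equation}\label{normalized}
[F(x)] = \rho(x) \qquad \text{for all } x \in R^{(0)} = R_1 .
\end{equation}

A normalized second sprout always exists. Indeed, let $F$ on $V_1$ be a lift of $\rho$ to
$\cZ(\cO)$. For $v \in V_2$, we have $[F(\pa v)] = \rho(\pa v) = 0$ by \eqref{normalized}.
So we may define $F(v)$ by applying a section of $\pa_\cO : \cO \to \pa_\cO(\cO)$ to
$F(\pa v)$.

\subsection{The main theorem}

\begin{thm}[Dolgushev--Schneider]\label{thm:main}
Suppose that \textbf{C1}, \textbf{C2} and \textbf{C3} hold and that $\cO \otimes \bbK$ is
formal for a field $\bbK \supset \bbQ$. Let $n \ge 2$, and let $\al$ be a normalized
$n$-th MC-sprout in $\Conv(P,\cO)$. Then $\Conv(P,\cO)$ contains an $(n+1)$-th MC-sprout
$\tilde\al$ with $\tilde\al_k = \al_k$ for all $k < n$. The possible pairs
$(\tilde\al_n, \tilde\al_{n+1})$ are the solutions of a finite dimensional linear system
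over $\bbQ$.
\end{thm}

\begin{cor}\label{cor:main}
Under the same hypotheses, solving these systems successively, with arbitrary choices of
solutions, yields an MC element $\beta \in \Conv(P,\cO)$ with $\beta_k = \al_k$ for
$k < n$. The map $F_\beta : R \to \cO$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
All the successive sprouts are normalized, and their $k$-th term stops changing once the
$(k+1)$-th sprout is reached. The curvature on $\cG^k P$ involves only the first $k$
terms, so the limit $\beta$ is an MC element. By \textbf{W1} and \textbf{W2}, each class in
$H^\bullet(R)$ has a representative of weight zero. Thus \eqref{normalized} gives
$H^\bullet(F_\beta) = H^\bullet(\rho)$.
\end{proof}

Call a degree $0$ map $\theta : R_n \to \cH$ a \emph{$\rho$-derivation} if
\[
\theta(x \circ_i y) = \theta(x) \circ_i \rho(y) + \rho(x) \circ_i \theta(y).
\]
Its value on a monomial is then a sum over the vertices: one applies $\theta$ at the chosen
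vertex and $\rho$ at all the others. The theorem rests on the next lemma, in which
$\cO$, $\cH$ and $R$ are taken over $\bbK$.

\begin{lem}\label{lem:key}
Let $\cO$ be formal, let $n \ge 2$, and let $F : R_n \to \cO$ be a dg map satisfying
\eqref{normalized}. Then there is a $\rho$-derivation $\theta : R_n \to \cH$ such that
$\theta(z) = [F(z)]$ for every cocycle $z$ of weight $n-1$.
\end{lem}

\subsection{Theorem \ref{thm:main} follows from Lemma \ref{lem:key}}

Write $\tilde\al = \al + \xi + \eta$, with $\xi$ supported on $\cG^n P$ and $\eta$ on
$\cG^{n+1} P$. The term $\xi \bullet \xi$ is supported on $\cG^{2n} P$, and $2n > n+1$.
Therefore $\tilde\al$ is an $(n+1)$-th sprout if and only if
\begin{equation}\label{system}
\pa_\cO \circ \xi = 0, \qquad
\pa_\cO \circ \eta + \xi \circ \pa_P + [\al_1, \xi] = - \Curv(\al)_{n+1}.
\end{equation}
This is a linear system over $\bbQ$, and it is finite dimensional by \textbf{C2}. Any
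$\bbQ$-linear map $\bbK \to \bbQ$ with $1 \mapsto 1$ turns a solution over $\bbK$ into a
solution over $\bbQ$. So it suffices to find $\tilde\al$ over $\bbK$, and we extend scalars
without changing the notation.

Let $F : R_n \to \cO$ be the dg map corresponding to $\al$, and take $\theta$ from Lemma
\ref{lem:key}. Choose a section $\iota : \cH \to \cZ(\cO)$ of the projection, and define a
morphism of operads $\tilde F : R_n \to \cO$ by
\[
\tilde F = F \ \text{ on } V_1, \dots, V_{n-1}, \qquad
\tilde F = F - \iota \circ \theta \ \text{ on } V_n .
\]
This is a dg map, since $\iota$ takes values in cocycles and $\pa V_k \subset R_{n-1}$ for
$k \le n$. We claim that $F(x) - \tilde F(x)$ is a cocycle and that
\begin{equation}\label{change}
[F(x) - \tilde F(x)] = \theta(x) \qquad \text{for all } x \in R^{(n-1)} .
\end{equation}
It is enough to consider a monomial $x$. There are two cases.
\begin{itemize}
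\item One vertex of $x$ is labeled by $v \in V_n$, and all the others by elements of $V_1$.
Then $F(x) - \tilde F(x)$ is obtained by applying $\iota \circ \theta$ to $v$ and $F$ to
the other labels, so it is a composite of cocycles. By \eqref{normalized}, its class is
obtained by applying $\theta$ to $v$ and $\rho$ to the other labels. This is $\theta(x)$,
because the remaining terms of $\theta(x)$ contain $\rho(v) = 0$.
\item No label lies in $V_n$. Then $F(x) = \tilde F(x)$. At least two labels have positive
weight, so every term of $\theta(x)$ applies $\rho$ to one of them, and $\theta(x) = 0$.
\end{itemize}

Now let $w \in V_{n+1}$. Then $\pa w$ is a cocycle of weight $n-1$, so \eqref{change} and
Lemma \ref{lem:key} give
\[
[\tilde F(\pa w)] = [F(\pa w)] - \theta(\pa w) = 0 .
\]
Define $\tilde F(w)$ by applying a section of $\pa_\cO : \cO \to \pa_\cO(\cO)$ to
$\tilde F(\pa w)$. This extends $\tilde F$ to a dg map $R_{n+1} \to \cO$ which agrees with
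$F$ on $R_{n-1}$. The corresponding sprout is the required $\tilde\al$. \qed

\begin{remark}
Condition \textbf{C2} served only to make \eqref{system} finite dimensional. The existence
of $\tilde\al$, and Corollary \ref{cor:main}, hold without it. Note also that $\theta$ only
certifies that \eqref{system} is consistent. The system is written down from $\al$ alone.
\end{remark}

\section{The proof of Lemma \ref{lem:key}}\label{sec:key}

The idea is that $F$ can be replaced by a map to $\cH$ which differs from $\rho$ by a
unipotent automorphism. The Euler derivation then singles out the weight $n-1$.

\medskip\noindent
\textbf{Step 1: the map $f$.}
Since $\cO$ is formal, Corollary \ref{cor:transport} provides a dg map $f : R_n \to \cH$
such that
\begin{equation}\label{f}
f(z) = [F(z)] \qquad \text{for every cocycle } z \in R_n .
\end{equation}
In particular, $f = \rho$ on $V_1$.

\medskip\noindent
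\textbf{Step 2: the automorphism $g$.}
Choose a section $\sigma : \cH \to R^{(0)}$ of $\rho$. Apply Proposition \ref{prop:lift} to
$p = \rho$, with $h$ from \textbf{W2} and $b(v) = v + \sigma\big(f(v) - \rho(v)\big)$.
Since $\pa b(v) = \pa v$, we get a dg map $g : R_n \to R$ with $\rho \circ g = f$ and
\[
g(v) - v = \sigma\big(f(v) - \rho(v)\big) + h\big(g(\pa v) - \pa v\big),
\qquad v \in V_k, \quad k \le n .
\]

We show by induction on $k$ that $g - \id$ strictly lowers the weight on $R_k$. As $g$ is a
morphism of operads, it suffices to check this on generators. For $v \in V_1$, the right
hand side is zero. Let $v \in V_k$ with $k \ge 2$. The first summand has weight $0$. The
element $\pa v \in R_{k-1}$ has weight $k-2$, so $g(\pa v) - \pa v$ has only components of
weight $\le k-3$, by induction. Thus the second summand has only components of weight
$\le k-2$. Both summands therefore lie below the weight $k-1$ of $v$, as required.

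It follows from \textbf{W1} that $g$ maps $R_n$ to itself. Moreover, $g$ is an automorphism
of the dg operad $R_n$, with inverse $\sum_{j \ge 0} (\id - g)^j$. This sum is finite on
each element, and it shows that $g^{-1} - \id$ also strictly lowers the weight.

\medskip\noindent
\textbf{Step 3: the derivation $\theta$.}
Let $E$ act on $R^{(q)}$ as multiplication by $q$. This is a derivation of the graded
operad $R$, and it preserves $R_n$. Since $f \circ g^{-1} = \rho$, the map
\[
\theta = \frac{1}{n-1}\, f \circ E \circ g^{-1}
\]
is a $\rho$-derivation.

Let $z$ be a cocycle of weight $n-1$. By Step 2,
\[
g^{-1}(z) = z + z_{n-2} + \dots + z_0, \qquad z_q \in R^{(q)} .
\]
Each $z_q$ is a cocycle, because $g^{-1}(z)$ is a cocycle and $\pa$ is homogeneous. For
$1 \le q \le n-2$, we have $z_q = \pa h(z_q)$ by \textbf{W2}. Here $h(z_q)$ has weight
$q + 1 < n$, so it belongs to $R_n$. Since $f$ is a dg map and $\cH$ has zero differential,
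$f(z_q) = 0$. Finally, $E(z_0) = 0$. Therefore
\[
(n-1)\,\theta(z) = (n-1) f(z) + \sum_{q=1}^{n-2} q\, f(z_q) = (n-1) f(z).
\]
Together with \eqref{f}, this proves the lemma. \qed

\appendix

\section{Lifting maps defined on $R_n$}\label{app:lift}

The two statements below are standard. We work over $\bbK$.

\begin{prop}\label{prop:lift}
Let $p : \cB \to \cA$ be a surjective quasi-isomorphism of dg operads, and let
$f : R_n \to \cA$ be a dg map. Choose $b : V_1 \oplus \dots \oplus V_n \to \cB$ with
$p \circ b = f$, and $h : \cZ(\ker p) \to \ker p$ with $\pa \circ h = \id$. (They exist
because $p$ is onto and $\ker p$ is acyclic.) Then the formula
\[
g(v) = b(v) + h\big(g(\pa v) - \pa b(v)\big),
\]
applied to $V_1, \dots, V_n$ in turn, defines a dg map $g : R_n \to \cB$ with
$p \circ g = f$.
\end{prop}

\begin{proof}
Suppose that $g$ is a dg lift of $f$ on $R_{k-1}$, and let $v \in V_k$. The element
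$c = g(\pa v) - \pa b(v)$ is a cocycle, and $p(c) = f(\pa v) - \pa f(v) = 0$. So $h(c)$ is
defined, $p(g(v)) = f(v)$, and $\pa g(v) = \pa b(v) + c = g(\pa v)$.
\end{proof}

\begin{cor}\label{cor:transport}
If $\cO$ is formal, then for every dg map $F : R_n \to \cO$ there is a dg map
$f : R_n \to \cH$ with $H^\bullet(f) = H^\bullet(F)$.
\end{cor}

\begin{proof}
We move $F$ along a chain of quasi-isomorphisms from $\cO$ to $\cH$. At an arrow pointing
towards $\cH$, we compose. At an arrow $u : \cB \to \cA$ pointing the other way, we are
given a dg map $G : R_n \to \cA$, and we need a dg map $G' : R_n \to \cB$ with
$H^\bullet(u \circ G') = H^\bullet(G)$.

To find it, we use the mapping path object, as in K.~Brown's factorization lemma
\cite{Brown}. Let $\Omega = \bbK[t,dt]$ be the algebra of polynomial forms on the line, and
consider the dg operad
\[
\cB' = \big\{ (y,a) \in \cB \times (\cA \otimes \Omega) ~:~ a|_{t=0} = u(y) \big\}
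\]
with the dg maps $r(y,a) = y$ and $p(y,a) = a|_{t=1}$. The inclusion
$j(y) = (y, u(y) \otimes 1)$ is a quasi-isomorphism, since its cokernel is the acyclic
complex $\cA \otimes (\Omega/\bbK)$. From $r \circ j = \id$ and $p \circ j = u$, we see
that $p$ is a quasi-isomorphism and $H^\bullet(u \circ r) = H^\bullet(p)$. Also, $p$ is
onto, because $p(0, x \otimes t) = x$. Proposition \ref{prop:lift} lifts $G$ to $\cB'$, and
we let $G'$ be this lift followed by $r$.

At the end of the chain, we have a dg map $f_0 : R_n \to \cH$ with
$H^\bullet(f_0) = \tau \circ H^\bullet(F)$, where $\tau$ is the automorphism of the operad
$\cH$ induced by the chain. Put $f = \tau^{-1} \circ f_0$.
\end{proof}

\end{document}
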